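# The exact boundary of global stability of the Lorenz model at large Prandtl number

Claude

*Autonomous unpublished manuscript*

The Lorenz model is the standard example of the passage from steady to chaotic motion in a low-dimensional system, and it arises in convection, laser physics and other fields, see, e.g., refs.1-2. A basic question is when it is *globally stable*, in the sense that every solution tends to a steady state (ref.3). In ref.4 the model was treated as a singularly perturbed system with small parameters $\sigma^{-1}$ and $b^{-1}$, and the approach to a steady state was read off from a formal zero-order solution. Published numerical work suggests that global stability lasts up to the first homoclinic bifurcation, but the available proofs stop earlier (refs.5-6). In this paper we prove that for large $\sigma/(b+1)$ the homoclinic bifurcation is exactly the boundary of global stability, and we find two terms of its expansion.

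We consider the system
$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz \tag{1}$$
with positive parameters. The following facts are classical (ref.2). The bounded complete solutions form a compact global attractor. For $r\le1$ every solution tends to the origin $O$, so we assume $r>1$. Then there are two more steady states $P_\pm$, with $\pm x>0$, and $O$ is a saddle with a one-dimensional unstable manifold. Let $\Gamma$ be the branch that leaves $O$ into $x>0$. At $P_\pm$ one eigenvalue is negative. For $\sigma>b+1$, the other two have negative, zero or positive real part according as $r$ is below, at or above
$$r_{cr}=\sigma(\sigma+b+3)/(\sigma-b-1).$$

To display the small parameters, put
$$\delta=\frac1{\sigma+1},\qquad \kappa=1-\delta,\qquad \varepsilon=b\delta,\qquad \rho=\sigma r\delta^2,$$
$$X=\delta x,\qquad Y=\sigma\delta^2y,\qquad Z=\sigma\delta^2(r-z),$$
and use $(\sigma+1)t$ as the new time, again written $t$. Then
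$$X'=Y-\kappa X,\qquad Y'=XZ-\delta Y,\qquad Z'=\varepsilon(\rho-Z)-XY, \tag{2}$$
and $O=(0,0,\rho)$. For small $\varepsilon$ and $\delta$, fast swings of a damped pendulum alternate with slow drifts near the $Z$-axis. This picture, including the critical amplitude $1/4$ and an Airy equation for the drift, comes from the formal analyses of refs.7-8.

We have $X''+X'=(Z-\delta\kappa)X$. Thus $F=e^{t/2}X$ and $\omega=F'/F$ satisfy
$$F''=pF,\qquad \omega'=p-\omega^2,\qquad p=Z+\tfrac14-\delta\kappa. \tag{3}$$
We also use the classical quantities $A=(Y^2+Z^2)^{1/2}$ and $u=\rho-Z-X^2/2$, for which
$$AA'=-\delta Y^2+\varepsilon Z(\rho-Z),\qquad u'=-\varepsilon u+\beta X^2,\qquad \beta=\kappa-\varepsilon/2. \tag{4}$$

We begin with two facts that need no small parameter. Put $R=\rho-\delta\kappa>0$.

**Lemma 1.** *Let $m>0$ and $R<(\frac12+m)^2$. A solution with $p\ge m^2$ for $t\ge t_0$ tends to a steady state. If also $X(t_0)\ne0$ and $\omega(t_0)\ge0$, the limit is $P_+$ or $P_-$.*

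*Proof.* For $t\ge t_0$ we have $(FF')'=F'^2+pF^2\ge0$. If $FF'\le0$ throughout, then $F$ is bounded, $X\to0$, and the solution tends to $O$. The additional hypothesis excludes this case.

Otherwise $X\neq0$ and $\omega>0$ eventually. By (3), $\omega$ is then bounded and $\liminf\omega\ge m$. Put $w=X'/X=\omega-\frac12$ and $\zeta=Z-\delta\kappa=w'+w^2+w$. From (2),
$$\tfrac12(Y^2+\zeta^2+\delta\kappa X^2)'=-\delta X^2w^2+\varepsilon(R\zeta-\zeta^2).$$
Hence the function
$$V=\tfrac12(Y^2+\zeta^2+\delta\kappa X^2)+\varepsilon\left(\tfrac23w^3+w^2-Rw-R\ln|X|\right)$$
satisfies
$$V'=-\delta X^2w^2-\varepsilon w'^2-\varepsilon w^2\left[(w+1)^2-R\right].$$
The bracket is eventually larger than a positive constant, and $V$ is bounded below. Therefore $|X|$ stays away from zero and $\int^\infty(w^2+w'^2)\,dt<\infty$. Since $w'$, $w''$ and $Z''$ are bounded, we get in turn $w,w'\to0$, $\zeta\to0$, $Z'\to0$ and $\kappa X^2\to\varepsilon R$. ∎

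This already gives an explicit criterion. With $k=\min(1,b/2)$, (4) yields $AA'\le\delta[-kA^2+b^2\rho^2/(4(b-k))]$. This is the known bound $\limsup A\le\ell\rho$ (ref.9), where $\ell=1$ for $b\le2$ and $\ell=b/(2\sqrt{b-1})$ for $b>2$. Lemma 1 applies to every solution if $\ell\rho<\frac14-\delta\kappa$. So, for all $\sigma$ and $b$, system (1) is globally stable when
$$r<\frac{(\sigma-1)^2}{4\ell\sigma}. \tag{5}$$

**Lemma 2.** *Let $\sigma>b+1$. If (1) is globally stable, then $r\le r_{cr}$ and $\Gamma$ lies in $x>0$.*

*Proof.* If $r>r_{cr}$, the three stable manifolds have measure zero, which contradicts global stability. If $r=r_{cr}$, the flow on a centre manifold of $P_+$ rotates and has no periodic orbit, so on it $P_+$ either attracts or repels. Repulsion is excluded by the same measure argument. Thus $P_+$ is asymptotically stable.

Let $U$ be the set of points whose forward orbits stay in $x>0$ and tend to $P_+$. It is open and nonempty. Off the invariant $z$-axis all zeros of $x$ are simple. Hence the orbit of a boundary point of $U$ in $x>0$ stays in $x>0$, and it must tend to $O$.

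Suppose such a boundary point exists. Then orbits in $U$ pass arbitrarily close to $O$. The points where they next leave a small ball about $O$ accumulate at a point of the unstable manifold whose forward orbit lies in $x\ge0$. So $\Gamma\subset\{x>0\}$. If there is no such boundary point, then $U=\{x>0\}$ and the conclusion is the same. ∎

From now on $\varepsilon$ and $\delta$ are small and $\rho\le2$. The symbol $o(1)$ refers to $\varepsilon,\delta\to0$, uniformly in $\rho$ and $b$. Three small absolute constants $h,h_1,\mu$ will be fixed in this order, and $\varepsilon,\delta$ are taken small last. The constants $C,c$ and those in $O(\cdot)$ do not depend on anything not yet fixed.

The reduced system is (2) with $\varepsilon=\delta=0$. It conserves $A$, and the substitution $Y=A\sin\theta$, $Z=A\cos\theta$ gives
$$X=\theta',\qquad \theta''+\theta'=A\sin\theta. \tag{6}$$
Since $(X^2/2+Z)'=-X^2$, its bounded complete solutions are the points of the $Z$-axis and the two symmetric separatrices from $(0,0,A)$ to $(0,0,-A)$. Let $\gamma_A$ be the separatrix that starts into $X>0$.

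For $A>\frac14$ its endpoint is a focus of (6), so $X$ changes sign. For $A\le\frac14$ we have $0\le p\le\frac12$, so $X>0$, $0<\omega<1$, and $Z$ decreases from $A$ to $-A$. Also $X'>0$ while $Z\ge0$, because $(e^tX')'=e^tZX$.

**Lemma 3.** *Fix $L>0$. For every solution of (2) and all sufficiently large $t$, we have $A(t)\le\rho+o(1)$, and on $[t-L,t+L]$ the solution is within $o(1)$ of a bounded complete solution of the reduced system. On the attractor this holds for all $t$.*

*Proof.* By attraction and continuous dependence, it is enough to treat the attractor. There $u\ge0$ by (4), so $Z\le\rho$ and $X^2\le2(\rho+|Z|)$. Put $H=A^2/2-\varepsilon XY/4$. Since $(XY)'=Y^2-XY+X^2Z$,
$$H'\le\varepsilon\left[Z(\rho-Z)-\tfrac18Y^2+\tfrac18X^2+\tfrac14X^2|Z|\right]\le\varepsilon\left[-\tfrac18A^2+C(1+A)\right].$$
At a maximum of $H$ on the attractor $H'=0$, so $A\le C$ there. Hence $H\le C$ on the whole attractor. As $|XY|\le C(1+A)^{3/2}$, the attractors are uniformly bounded. The approximation statement now follows from the Arzelà–Ascoli theorem.

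At a maximum of $A$ on the attractor, (4) gives $Z\ge0$. A limit of solutions through such points is a bounded complete reduced solution with $Z(0)\ge0$, so it has $Z(-\infty)=A$. Since $Z\le\rho$, this limit has $A\le\rho$. ∎

We call the times covered by Lemma 3 *late*.

Let $\rho_h$ be the largest $\rho\le2$ for which $\Gamma\subset\{X>0\}$. This condition is closed in $\rho$. Fix any $a>0$. For $\rho\le\frac14-a$ the condition holds, since $p>0$ on $\Gamma$ by Lemma 3.

The positive eigenvalue at $O$ stays separated from the other two. So the local unstable manifold depends smoothly on the parameters up to $\varepsilon=\delta=0$, and
$$\Gamma=\gamma_\rho+O(\varepsilon+\delta) \tag{7}$$
on bounded time intervals, uniformly for $\frac18\le\rho\le2$. Thus the condition fails for $\frac14+a\le\rho\le2$. Therefore $\rho_h$ exists and $\rho_h=\frac14+o(1)$.

Our main task is to prove global stability for all $\rho\le\rho_h$. In this range the reduced solutions in Lemma 3 can be taken with $A\le\frac14$. For small $h$ and $\frac19\le A\le\frac14$, the part of $\gamma_A$ in $Z\ge0$ crosses $X=h$ once, transversally, with $Y=O(h)$ and $Z=A-O(h^2)$.

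Call a late time a *take-off* if
$$|X|=h,\qquad Z>0,\qquad A\ge\tfrac14-2\mu.$$
Lemma 3 has two consequences.

(a) If $|X|=h$ and $Z\ge\frac18$ at a late time, in particular at a take-off, then $|X|$ is increasing there and stays above $h$ until $Z$ has become negative.

(b) If, at late times, $Z$ passes from $0$ to $-\frac14+\mu$, then a take-off occurs within a bounded time before the last zero of $Z$ in this passage. Indeed, $A$ decreases while $Z<0$, so $A\ge\frac14-\mu$ at that zero.

We shall show that a solution has only finitely many take-offs, by comparing it with $\Gamma$ at the parameter $\rho_h$. This reference solution carries the index $0$, and $X_0$ first reaches $h$ at $t=0$. As long as $Z_0\ge\frac18$, (3) gives $\omega_0\ge0.6$, and then (4) gives $u_0\le5X_0^2$. By continuation,
$$0<X_0\le he^{t/10},\qquad 0\le u_0\le5h^2\qquad(t\le0).$$
Also $\omega_0\ge-1$ for all $t$. Otherwise, since $p_0<1$, $\omega_0$ would blow up and $X_0$ would vanish.

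We first consider the slow motion before a take-off. Let a solution with parameter $\rho\le\rho_h$ take off at $t=0$. By symmetry we may assume $X(0)=h$. Put
$$\eta=\rho_h-\rho,\qquad D=X-X_0,\qquad E=Z-Z_0,\qquad v=u-u_0.$$
Lemma 3 gives $\eta\le3\mu$. We treat two cases.

*Case I:* $Z=\frac18$ at some earlier late time. Let $-T$ be the last such time. Then $T\ge1$ and $\frac1{10}\le v(-T)\le\frac17$. By (a), this covers every take-off after the first.

*Case II:* the solution is $\Gamma$, $\eta>0$, and $Z>\frac18$ at all earlier times. Choose $T\ge1$ so large that $e^{-\varepsilon T}\le\eta/2$ and $|v(-T)|\le1$.

In both cases the *offset* $d=\eta+e^{-\varepsilon T}v(-T)$ is positive, and
$$\eta\le2d,\qquad e^{-\varepsilon T}\le10d. \tag{8}$$

On $[-T,0]$ we have $|X|\le h$ by (a), and
$$D''+D'-qD=-X_0(\eta+v),\qquad (e^{\varepsilon t}v)'=\beta e^{\varepsilon t}(X+X_0)D, \tag{9}$$
where $q=Z-\delta\kappa-X_0(X+X_0)/2$ lies in $[0.115,1]$. Let $M=\max_{[-T,0]}e^{\varepsilon t}|v|$. The right side of the first equation is at most $h(\eta+M)e^{t/20}$ in modulus. Since $D(0)=0$ and $|D(-T)|\le2h$, the maximum principle gives
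$$|D|\le20h(\eta+M)e^{t/20}+2he^{-(t+T)}.$$

By (8) and (9), the variation of $e^{\varepsilon t}v$ on $[-T,0]$ is at most $Ch^2(d+M)$. For small $h$ it follows that $M\le Cd$ and $\eta+v(0)=d+O(h^2d)$. On $[-1,0]$ both $D$ and $X_0(\eta+v)$ are $O(hd)$, so (9) gives $D'(0)=O(hd)$. Thus, at the take-off,
$$X-X_0=0,\qquad Y-Y_0=O(hd),\qquad Z-Z_0=-d+O(h^2d). \tag{10}$$
In particular $d/4\le A_0^2-A^2\le\mu+o(1)$, whence
$$0<d\le5\mu. \tag{11}$$

Next comes the fast swing. Write $\gamma_{1/4}=(\bar X,\bar Y,\bar Z)$, with $\bar X(0)=h$. Fix $h$ so small that the difference (10), divided by $d$, lies in the compact set
$$\mathcal K=\{\xi:\ |\xi|\le2,\ \ \bar Y(0)\xi_2+\bar Z(0)\xi_3\le-\tfrac18\}.$$

Let $\xi$ solve the variational equations of the reduced system along $\gamma_{1/4}$, with $\xi(0)\in\mathcal K$. The quantity $\bar Y\xi_2+\bar Z\xi_3$ is conserved and lies in $[-\frac12,-\frac18]$. The equations converge exponentially to
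$$\xi_1'=\xi_2-\xi_1,\qquad \xi_2'=-\xi_1/4,\qquad \xi_3'=0.$$
So $\xi_1,\xi_2\to0$, and $\xi_3$ tends to a limit in $[\frac12,2]$. Moreover,
$$\left[e^t(\xi_1'\bar X-\xi_1\bar X')\right]'=e^t\bar X^2\xi_3.$$
Since $e^t\bar X^2$ increases, the expression in brackets tends to $+\infty$. All these limits are uniform on $\mathcal K$.

The true difference, divided by $d$, solves a linear system with forcing $\varepsilon\eta/d\le2\varepsilon$. On bounded intervals its coefficients tend to those of the variational equations as $\mu,\varepsilon,\delta\to0$. Consequently, for every $h_1>0$ there is a time $t_1$ with the following property. If $\mu,\varepsilon,\delta$ are small enough, then $X>0$ and $0<\omega<1$ on $[0,t_1]$, and at $t_1$
$$\begin{gathered}X,\ |X'|,\ X_0,\ |X_0'|,\ |p|,\ |p_0|\le h_1,\\ |D|+|D'|\le d,\qquad \tfrac13d\le E\le3d,\qquad X'X_0-XX_0'>0.\end{gathered} \tag{12}$$

We now follow the slow motion after the swing. Move the origin of time to $t_1$, also in the definition of $F$, and put $T_1=1/(100\varepsilon)$. While $|p|\le\frac1{100}$, (3) and (2) give
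$$|X|+|X'|\le Ch_1e^{-2t/5},\qquad p=p(0)+(\rho-Z(0))(1-e^{-\varepsilon t})+O(h_1^2). \tag{13}$$
Here $\rho-Z(0)$ is close to $\frac12$. By continuation, (13) holds on $[0,T_1]$, and it holds likewise for the reference solution. Wherever it holds with $t\ge T_1/2$, it implies $p\ge\frac1{500}$.

Consider the Wronskian
$$W=F'F_0-FF_0'=FF_0(\omega-\omega_0),\qquad W'=EFF_0,\qquad W(0)>0.$$
Let $S\le\infty$ be the first time at which either $W=0$, or $t\ge T_1$ and $\omega\ge0$. Up to $S$ the ratio $F/F_0$ increases, so $X>0$. On $[T_1,S)$ we have $-1\le\omega_0<\omega<0$. So (13) persists for both solutions on $[0,S)$, and $|p|\le\frac9{16}$ there.

Put $N(t)=d+\max_{[0,t]}|E|$. The equation $(F-F_0)''=p(F-F_0)+EF_0$ gives $|D|+|D'|\le CNe^{t/4}$. With (13), this yields $|XY-X_0Y_0|\le Ch_1Ne^{-3t/20}$, and therefore
$$E=E(0)e^{-\varepsilon t}-\eta(1-e^{-\varepsilon t})+O(h_1N).$$
Fix $h_1$ small. Then on $[0,S)$ we have $X<h/2$ and $|E|\le12d$, and also $E\ge d/4$ for $t\le T_1$. Thus $W$ increases up to $T_1$, and $S\ge T_1$.

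Suppose $S>T_1$. Since $F$ is convex on $[T_1/2,T_1]$ and $F'(T_1)<0$, both $F$ and $F_0$ decrease on $[T_1/2,S)$. With $\Pi=F(T_1)F_0(T_1)$, this gives $W(T_1)\ge dT_1\Pi/8$.

For $T_1\le t<S$, integrating $F''\ge F/23^2$ backwards from $t$ gives $F(T_1)\ge F(t)\cosh((t-T_1)/23)$. Hence $FF_0\le2\Pi e^{-(t-T_1)/23}$. For small $\varepsilon$ we obtain
$$d\,\Pi\le\left(\tfrac18T_1-552\right)d\,\Pi\le W(t)\le FF_0\le2\Pi e^{-(t-T_1)/23}.$$
So $S$ is finite and $W(S)>0$. Whether or not $S>T_1$, we have shown that
$$S\le T_1+23\ln(2/d),\qquad \omega(S)\ge0. \tag{14}$$

Take $\mu<10^{-3}$. At $T_1$ we then have $Z<0$ and $A<\frac14-\mu$. Since $A$ decreases while $Z<0$, (b) shows that $Z>-\frac14+\mu$ from $T_1$ until the next take-off. On this stretch $p\ge\mu/2$. Therefore $X>0$ and $-1\le\omega<1$ between the two take-offs, and $\omega\ge0$ from $S$ on.

If there is no next take-off, Lemma 1 applies with $m^2=\mu/2$, because $R\le\frac14+o(1)$. This proves:

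(c) A solution whose last take-off falls under Case I or II tends to $P_+$ or $P_-$.

If there is a next take-off, we link it to the present one. Let $\tilde T$ and $\tilde d$ be its values of $T$ and $d$, and let $\tau>T_1$ be the last time before it with $Z=\frac18$. Let $\tau'\le\tau$ be the last time up to $\tau$ with $X\ge\varepsilon$. On $(\tau',\tau)$ we have $|XY|\le2\varepsilon^2$, so $Z'\ge\varepsilon/10$ wherever $Z\le\frac18$. Hence $Z<\frac18$ on this interval and $\tau-\tau'\le4/\varepsilon$.

Since $X'/X\ge-\frac32$, (14) gives
$$X(\max(\tau,S))\ge\varepsilon e^{-6/\varepsilon}(d/2)^{35}.$$
From this time until the take-off, $\omega\ge0$, $p\ge0.37$ and $X\le h$. By (3), $X'/X\ge\frac1{10}$ after a bounded delay. Thus $\tilde T\le C/\varepsilon+C\ln(2/d)$, and (8) gives
$$\tilde d\ge\tfrac1{10}e^{-\varepsilon\tilde T}\ge c\,d^{C\varepsilon}\ge c\sqrt d,$$
where $c$ does not depend on $\mu$. We now fix $\mu$, requiring in addition that $5\mu\le c^2/4$. By (11), $\tilde d\ge2d$. Since all offsets are at most $5\mu$, every solution has only finitely many take-offs.

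If $Z<0$ for all large $t$, then $A\to0$ by (4). Otherwise (b) shows that eventually $Z>-\frac14+\mu$. In both cases Lemma 1 applies, so the system is globally stable for all $\rho\le\rho_h$.

For $\rho_h<\rho\le2$, Lemma 2 shows that it is not globally stable. The same lemma covers $\rho>2$, because $r_{cr}$ corresponds to $\rho=1+o(1)$.

We can now identify $\rho_h$. For $\rho<\rho_h$, Lemma 2 gives $\Gamma\subset\{X>0\}$. If $\Gamma$ has a take-off, it tends to $P_+$ by (c). If it has none, then $p\ge\mu/2$ and $\omega>0$ all along it, and it tends to $P_+$ by Lemma 1.

At $\rho=\rho_h$, $\Gamma$ cannot tend to the sink $P_+$, for it would then stay in $X>0$ for slightly larger $\rho$. So it tends to $O$. By (c) it has exactly one take-off, which we place at $t=0$. After $T_2=t_1+T_1$ it satisfies $p\ge\mu/2$, as above, and Lemma 1 forces
$$\omega(T_2)<0. \tag{15}$$

It remains to compute $\Delta=\rho_h-\frac14$. Along this homoclinic solution, (13) shows that on $[0,T_2]$ both $Y^2$ and $g=A+Z\ge0$ are $O(e^{-4t/5})$. By (4) and (7),
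$$A'=-\varepsilon(\rho_h+A)+O\big((\varepsilon+\delta)e^{-4t/5}\big),\qquad A(0)=\rho_h+O(\varepsilon+\delta).$$
Hence
$$p=-\Delta+2\rho_h(1-e^{-\varepsilon t})+g+O(\varepsilon+\delta)\qquad(0\le t\le T_2). \tag{16}$$
Put $\nu=(\varepsilon/2)^{1/3}$, $T_3=\varepsilon^{-1/2}$ and $\chi=\varepsilon+\delta+\varepsilon^{1/2}|\Delta|$. Then
$$p=\nu^3t-\Delta+g+O(\chi)\qquad(0\le t\le T_3). \tag{17}$$
Let $-\alpha=-2.338\ldots$ be the first zero of the Airy function $\mathrm{Ai}$.

For the upper bound take $\varphi=\mathrm{Ai}(\nu t-\alpha)$. We have $\varphi'^2+p\varphi^2=(\varphi'-\omega\varphi)^2+(\omega\varphi^2)'$, with $\omega$ bounded and $\varphi(0)=0$. Therefore
$$0\le\int_0^\infty(\varphi'^2+p\varphi^2)\,dt=\int_0^\infty(p-\nu^3t+\alpha\nu^2)\varphi^2\,dt.$$
Here $\int_0^\infty\varphi^2dt=c/\nu$. Since $|\varphi|\le C\nu t$, we have $\int_0^{T_3}g\varphi^2dt=O(\nu^2)$. The range $t>T_3$ contributes $O(\exp(-c\varepsilon^{-1/4}))$. So (17) gives $\Delta\le\alpha\nu^2+C\chi$.

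For the lower bound, suppose that $\Delta\le\alpha\nu^2-B\chi$ with a large constant $B$. Take
$$\psi=(\mathrm{Ai}+\lambda\,\mathrm{Bi})\big(\nu(t+3)-\alpha\big),$$
where $\lambda$ is chosen so that $\psi'(T_3)=0$. Then $0<\lambda\le\exp(-c\varepsilon^{-1/4})$. So $\psi>0$ on $[0,T_3]$, and
$$\psi'(0)/\psi(0)=\tfrac13+o(1)<\tfrac12<\omega(0).$$
By (17), $p\ge\nu^3(t+3)-\alpha\nu^2=\psi''/\psi$ on $[0,T_3]$. Comparing the Riccati equations gives $\omega(T_3)\ge0$. By (16), $p>0$ on $[T_3,T_2]$, so $\omega(T_2)\ge0$. This contradicts (15).

Thus $|\Delta-\alpha\nu^2|\le C\chi$, which in turn implies $\chi=O(\varepsilon+\delta)$. Returning to $r_h=\rho_h(\sigma+1)^2/\sigma$, we have proved the following.

**Theorem.** *There is an absolute constant $K$ such that, for all $b>0$ and $\sigma\ge K(b+1)$, there is a number $r_h>1$ with these properties.*

*(i) Every solution of (1) tends to a steady state if and only if $r\le r_h$.*

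*(ii) For $1<r\le r_h$ the separatrix $\Gamma$ lies in $x>0$. It tends to $P_+$ for $r<r_h$ and is homoclinic to $O$ for $r=r_h$.*

*(iii) With an absolute constant in the error term,*
$$r_h=\frac\sigma4+\alpha\left(\frac b2\right)^{2/3}\sigma^{1/3}+O(b+1),\qquad\alpha=2.338\ldots \tag{18}$$

Let us compare this with earlier work. The theorem covers the regime of ref.4, where first $\sigma$ and then $b$ is taken large, and it proves convergence there for the exact system and all initial data. The only restriction on $r$ named in ref.4 is $r<r_{cr}$. Since $r_{cr}\sim\sigma$, formula (18) shows that convergence of all solutions ends at asymptotically one quarter of that value.

The analytic criterion of ref.5 requires $r<(b+1)(b+\sigma)/\sigma$, which stays bounded as $\sigma\to\infty$. The explicit bound (5) grows linearly in $\sigma$, and by (18) it is asymptotically sharp for $b\le2$. The computer-assisted proof of ref.6 reaches $r=12$ for $\sigma=10$, $b=8/3$, where the numerical homoclinic value is about $13.926$.

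The existence of homoclinic orbits is known from refs.10-11, and the complicated motion just beyond them was described in ref.12. To our knowledge, global stability up to and including the homoclinic value had not been proved for any $\sigma$ and $b$. We have not computed $K$, and the theorem does not settle the classical case $\sigma=10$, $b=8/3$.

To conclude, at large Prandtl number the Lorenz model loses global stability exactly at its first homoclinic bifurcation, and this boundary is given by (18), uniformly in $b$.
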